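\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{introcor}[intro]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\exit}{\sf Exit}
\DeclareMathOperator{\Map}{\sf Map}
\DeclareMathOperator{\Fun}{\sf Fun}
\DeclareMathOperator{\supp}{\sf supp}
\newcommand{\Cat}{{\sf Cat}_\infty}
\newcommand{\con}{{\sf Con}}
\newcommand{\Con}{\mathcal{C}{\sf on}}
\newcommand{\strat}{{\sf Strat}^{C^0}}
\newcommand{\Stri}{\mathcal{S}{\sf tri}}
\newcommand{\st}{{\sf st}}
\newcommand{\sC}{{\sf C}}
\newcommand{\oC}{\overline{\sf C}}
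\newcommand{\sS}{{\sf S}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\tl}{\triangleleft}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{The homotopy hypothesis for conically stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that exit-paths give an equivalence between metrizable conically stratified spaces with ANR strata and $\infty$-categories in which every endomorphism is invertible. The mapping spaces on the geometric side are the actual spaces of stratified maps, and nothing is assumed about smoothness, depth, or compactness of links. The hypothesis on strata is optimal. In particular, exit-paths are fully faithful on $C^0$ stratified spaces, as conjectured by Ayala, Francis, and Rozenblyum. We also identify all $\infty$-categories with striation sheaves on these spaces. This requires a strengthening of one of the original axioms, and an example shows that the strengthening is needed in the conically smooth setting too.
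\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The classical homotopy hypothesis has a sharp point-set form. The singular complex identifies absolute neighborhood retracts (ANRs), together with their spaces of continuous maps, with $\infty$-groupoids. This paper proves the stratified counterpart.

\smallskip

Ayala, Francis, and Rozenblyum \cite{AFR} formulate a stratified homotopy hypothesis in two statements. The first is that the exit-path functor is fully faithful on conically smooth stratified spaces (their Theorem 4.2.8). The second is that $\infty$-categories are the sheaves on such spaces which obey a short list of descent conditions (their Theorem 0.0.1). Both rest on smooth tubular neighborhoods and on induction over depth. They conjecture that the first statement remains true for $C^0$ stratified spaces (their Conjecture 0.0.4).

\smallskip

We remove the smoothness. We also remove the compactness of links, the local finiteness of depth, and the requirement that strata be manifolds, and we compute the essential image. Let $\con$ be the category of metrizable spaces which are conically stratified in the sense of Lurie, over arbitrary posets, and whose strata are ANRs. Let $\Con$ be the $\infty$-category with the same objects, whose mapping spaces are the spaces of stratified maps. Call an $\infty$-category \emph{layered} if all of its endomorphisms are invertible.

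\begin{intro}\label{A}
The functor
\[
\exit\colon \Con\longrightarrow \Cat
\]
is fully faithful, and its essential image consists of the layered $\infty$-categories.
\end{intro}

\begin{introcor}\label{B}
\begin{enumerate}
\item The exit-path functor is fully faithful on $C^0$ stratified spaces.
\item The class $\con$ is maximal. That is, a class of metrizable conically stratified spaces which contains $\con$, is closed under open subsets, and has fully faithful exit-path functor, is equal to $\con$.
\end{enumerate}
\end{introcor}

An example of infinite depth is the Ran space of a manifold with the Hausdorff metric, which is conically stratified by \cite{CL}. Theorem \ref{A} computes the space of stratified maps between two Ran spaces as a space of functors.

\smallskip

We turn to descent. The following conditions on a presheaf of spaces are made precise in Definition \ref{def.stri}.
\begin{itemize}
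\item {\bf Sheaf} and {\bf constructible:} it has descent for open covers and is homotopy invariant.
\item {\bf Cone-local:} it has descent for the blow-up of a cone point.
\item {\bf Consecutive:} its value on \emph{every} double cone is glued from its values on an interval and a single cone.
\item {\bf Univalent:} its restriction to simplices is complete in the sense of Rezk.
\item {\bf Continuous:} it is determined by its values on finite unions of strata. This is imposed only on $\con$.
\end{itemize}
Write $\Stri(\sS)$ for the $\infty$-category of such presheaves on a site $\sS$, and $\strat$ for the site of $C^0$ stratified spaces.

\begin{intro}\label{C}
For $\sS=\strat$ and for $\sS=\con$, the assignment $\cC\mapsto\Map(\exit(-),\cC)$ is an equivalence $\Cat\simeq\Stri(\sS)$.
\end{intro}

Definition 4.1.1 of \cite{AFR} asks for consecutivity only on simplices. Remark 4.1.2 there lists the version for all double cones and asserts, without proof, that it follows from the other axioms. It does not. Proposition \ref{ex1} gives a sheaf of sets on conically smooth stratified spaces which satisfies that definition and comes from no $\infty$-category. So Theorem 0.0.1 of \cite{AFR} has to be read with the stronger axiom. This affects only the list of axioms, and our proofs use no results of \cite{AFR}.

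\subsection*{Remaining problems}
We do not describe the essential image of the $C^0$ or the conically smooth stratified spaces inside the layered $\infty$-categories. Compactness of links imposes real finiteness conditions there (see \cite{Vo}). Nor do we address the construction of $\mathcal{B}{\sf un}$ in \cite{AFR} without smoothness.

\subsection*{Relation to previous works}
The closest results are those of Haine and Waas, which build on work of Douteau and Henriques (see \cite{DW}). Each gives an answer to Conjecture 0.0.4 of \cite{AFR} for a particular homotopy theory of stratified spaces. Haine \cite{Hai} inverts the maps that are weak equivalences on strata and links, and identifies the result with $\infty$-categories conservative over a poset. This does not compute the space of stratified maps between two given spaces. Waas \cite{Wa} shows that fibrant stratified cell complexes, up to stratified homotopy, are equivalent to layered $\infty$-categories, and computes mapping spaces out of cofibrant objects. His cofibrancy criterion covers spaces over finite posets with manifold strata and mapping cylinder neighborhoods. It does not cover all $C^0$ stratified spaces, which can lack such neighborhoods by an example of Quinn (see \cite{Vo}).

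In infinite depth cofibrancy actually fails. A Ran space has compact subsets meeting infinitely many strata, so it admits no stratum-preserving map to a stratified cell complex. Lejay \cite{Le} extended the exit-path classification of constructible sheaves to such spaces, and suggested that the homotopy hypothesis might extend as well. Theorem \ref{A} confirms this. It also shows that layered $\infty$-categories have conical, metrizable realizations, which the cell complexes of \cite{Wa} need not be. For finitely many strata, the resulting Whitehead theorem is due to Miller \cite{Mil}.

Several of our tools are borrowed. Controlling exit-paths by reparametrization is familiar from Quinn's work \cite{Qu}. The realization in \S3 adapts Milnor's join construction \cite{Mi1}, and Lemma \ref{product} adapts an argument of Banakh and Repov\v{s} on uniform direct limits \cite{BR}. Similar chain metrics appear in \cite{DL}. The plan of \S4, Kan extension from simplices and induction on depth, is that of \cite{AFR}.

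\subsection*{Linear overview}
{\bf Section 1} fixes definitions and computes exit-paths out of a point.

\smallskip

{\bf Section 2} proves full faithfulness. A functor $\exit(X)\to\exit(Y)$ gives a map to $Y$ from a cell complex over $X$. We deform this map until it factors through $X$. In place of induction on depth, we use a countable exhaustion of $X$ by closed sets.

\smallskip

{\bf Section 3} proves essential surjectivity. We model a layered $\infty$-category by a metrizable topological category whose endomorphism monoids are groups, and take a classifying space.

\smallskip

{\bf Section 4} proves Theorem \ref{C}, and shows by examples that consecutivity cannot be weakened to simplices and that continuity cannot be dropped.

\section{Conically stratified spaces}
This section sets up the category $\con$ and its exit-path functor.

\subsection{Spaces and maps}
We topologize a poset by taking the upward closed sets to be open. A \emph{stratified space} is a continuous map $X\to P$ to a poset. We write $X_p$ for the stratum over $p\in P$, and $X_S$ for the preimage of $S\subset P$. The \emph{depth} of $X$ is the supremum of the lengths of strict chains of nonempty strata. The empty space has depth $-1$.

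A continuous map $f\colon X\to Y$ is \emph{stratified} if the stratum containing $f(x)$ is a locally constant function of $x$ on each stratum of $X$. When the strata are connected and ordered by closure, as for the $C^0$ stratified spaces of \cite{AFR}, this is the usual notion.

The closed cone on $L\to P$ is $\oC(L)=\{\ast\}\cup\bigl((0,1]\times L\bigr)$, stratified by $P^{\tl}$. If $r$ denotes the radial coordinate, the sets $\{r<\epsilon\}$ are a neighborhood basis of $\ast$. For compact $L$ this is the quotient topology. The open cone is $\sC(L)=\{r<1\}$. The simplex $\Delta^n=\oC^{n+1}(\emptyset)$ is stratified by $\ell(a)=\max\{i\mid a_i>0\}$. We write $\Delta^n_\flat$ for the unstratified simplex and $\Delta[n]$ for the simplicial set.

\begin{definition}
A \emph{chart} at $x\in X_p$ is an open neighborhood of $x$ with a stratum-preserving homeomorphism to $V\times\sC(L)$, where $V$ is open in $X_p$ and $L$ is stratified by $P_{>p}$. The space $X$ is \emph{conically stratified} if every point has a chart \cite[A.5.5]{HA}.

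The category $\con$ consists of the metrizable conically stratified spaces with ANR strata, and stratified maps. The Kan complex $\Map(X,Y)$ has as $k$-simplices the stratified maps $X\times\Delta^k_\flat\to Y$. This enrichment defines the $\infty$-category $\Con$.
\end{definition}

\begin{definition}
The full subcategory $\strat\subset\con$ is the smallest one containing each paracompact Hausdorff stratified space covered by charts $V\times\sC(L)$ with $V$ a topological manifold with boundary and $L\in\strat$ compact.
\end{definition}

The $C^0$ stratified spaces of \cite{AFT,AFR} belong to $\strat$. We allow boundaries so that simplices and closed cones are objects too. Both $\con$ and $\strat$ are closed under open subsets and finite products, because a product of cones is a cone. The first is closed under closed cones and under $X\mapsto X_S$. The second is closed under closed cones on compact objects, and its compact objects have finite depth.

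\begin{remark}\label{extended}
The enrichment in \cite{AFR} uses extended simplices $\Delta^k_e\cong\RR^k$. Both enrichments send stratified homotopy equivalences in the source to weak equivalences. Hence both map by weak equivalences to the enrichment defined by $\Delta^k_\flat\times\Delta^k_e$, and they define the same $\infty$-category.
\end{remark}

We use the following facts about metrizable spaces, for which \cite{Sa} is a general reference.
\begin{enumerate}
\item[(R1)] If $V$ is an ANR and $\Omega$ is a neighborhood of the diagonal in $V\times V$, there are a simplicial complex $R$ with the weak topology and maps $\alpha\colon V\to R$ and $\kappa\colon R\to V$ with $(\kappa\alpha(v),v)\in\Omega$ for all $v$ (Hanner \cite{Han}).
\item[(R2)] A simplicial complex with the metric topology is an ANR, homotopy equivalent to the same complex with the weak topology. Every ANR has the homotopy type of such a complex.
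\item[(R3)] A metrizable space all of whose open subsets have the homotopy type of CW complexes is an ANR (Cauty \cite{Ca}).
\item[(R4)] A locally contractible, countable-dimensional metrizable space is an ANR (Gresham \cite{AG,Gr}, extending Haver \cite{Hav}).
\end{enumerate}
Here \emph{countable-dimensional} means a countable union of zero-dimensional subspaces. Among metrizable spaces, this property is local and is preserved by finite products, topological sums, and countable unions.

\subsection{Exit-paths}
Let $\exit(X)$ be the simplicial set of stratified maps $\Delta^\bullet\to X$. For conically stratified $X$ it is an $\infty$-category, and an edge is invertible exactly when it lies in one stratum \cite[A.6.4]{HA}. In particular $\exit(X)$ is layered. We write $\cC^\simeq$ for the maximal subgroupoid of $\cC$.

\begin{lemma}\label{functors}
Let $K$ be a simplicial set and $Y\in\con$. The $k$-simplices of $\Fun(K,\exit(Y))^\simeq$ are the continuous maps $|K|\times\Delta^k_\flat\to Y$ which restrict to a stratified map on $\Delta^n\times\Delta^k_\flat$ for each $n$-simplex of $K$.
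\end{lemma}

\begin{proof}
Invertibility in a functor category is detected objectwise. So a $k$-simplex is a map $K\times\Delta[k]\to\exit(Y)$ which sends each $\{v\}\times\Delta[k]$ into a single stratum. Now pass to the adjoint map out of $|K\times\Delta[k]|=|K|\times\Delta^k_\flat$.
\end{proof}

Precomposition with $|\exit(X)|\to X$ therefore gives maps
\begin{equation}\label{compare}
\Map(X,Y)\longrightarrow\Fun\bigl(\exit(X),\exit(Y)\bigr)^\simeq .
\end{equation}
They are compatible with composition, and define the functor $\exit\colon\Con\to\Cat$.

The next two statements are known (see \cite[\S3.1]{Vo}). We include the short proofs.

\begin{lemma}\label{links}
Let $V\times\sC(L)$ be a chart at $x\in X_p$, and let $q>p$. The map sending $l$ to the radial path $s\mapsto(x,s/2,l)$ is a weak equivalence from $L_q$ to the space of exit-paths from $x$ into $X_q$.
\end{lemma}

\begin{proof}
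Restriction to initial segments shrinks any compact family of such paths into the chart. So it suffices to consider paths $(v(s),r(s),l(s))$ in the chart. These deformation retract onto the radial paths by
\[
s\longmapsto\Bigl(v\bigl((1-u)s\bigr),\ (1-u)r(s)+us/2,\ l\bigl(s+u(1-s)\bigr)\Bigr),\qquad u\in[0,1].
\]
Continuity at $s=0$ involves only the first two coordinates.
\end{proof}

\begin{cor}\label{cones}
For $L\in\con$, the cone point is initial in $\exit(\oC(L))$, and $\exit(\oC(L))\simeq\exit(L)^{\tl}$. In particular $\exit(\Delta^n)\simeq[n]$.
\end{cor}

\begin{proof}
By Lemma \ref{functors}, the spaces of morphisms out of $\ast$ are the homotopy fibers of the endpoint map from exit-paths starting at $\ast$ to the strata. That map is an equivalence by Lemma \ref{links}. The remaining objects span $\exit((0,1]\times L)\simeq\exit(L)$, and none of them maps to $\ast$.
\end{proof}

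\section{Mapping spaces}
We prove that (\ref{compare}) is an equivalence. Throughout this section $X,Y\in\con$ are fixed, each with a metric $d$ bounded by $1$.

\subsection{The singular complex}
For a simplicial set $K$, let $K^+$ be obtained by forgetting the degeneracies and freely adjoining new ones. Thus $|K^+|$ is the fat realization $\|K\|$.

\begin{lemma}\label{fat}
The map $\Fun(K,\exit(Y))^\simeq\to\Fun(K^+,\exit(Y))^\simeq$ is an equivalence.
\end{lemma}

\begin{proof}
As functors of $K$, both sides send colimits to limits and monomorphisms to Kan fibrations. By induction over skeleta we may take $K=\Delta[n]$.

A point of $\|\Delta[n]\|$ is a weighted sequence $i_0\le\dots\le i_m$ in $[n]$, where entries of weight zero may be deleted. Insert one further copy of each value after its last occurrence, and transfer the total weight of that value linearly to the new copy. This is a homotopy from the identity to the composite $\|\Delta[n]\|\to\Delta^n\to\|\Delta[n]\|$, where the second map is a section of the first. The homotopy preserves the largest value of positive weight. By Lemma \ref{functors}, it therefore induces a homotopy on $\Fun(K^+,\exit(Y))^\simeq$.
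\end{proof}

For a subspace $U\subset X$ put $Q(U)=\|\exit(U)\|$, and put $Q=Q(X)$. Points of $Q$ are written $[\sigma,a]$, with $\sigma\colon\Delta^n\to X$ stratified and $a\in\Delta^n$. There is a continuous surjection
\[
\pi\colon Q\longrightarrow X,\qquad [\sigma,a]\longmapsto\sigma(a).
\]
We treat $Z=Q$ and $Z=X$ together, with $\pi$ the identity in the second case. A continuous map $\varphi\colon Z\times\Delta^k_\flat\to Y$ is \emph{admissible} if $\varphi(z,w)\in Y_{\lambda(\pi z)}$ for some function $\lambda$ on $X$ which is locally constant on each stratum. Admissible maps form a simplicial set $\cA(Z)$.

\begin{observation}\label{admissible}
We have $\cA(X)=\Map(X,Y)$ and $\cA(Q)=\Fun(\exit(X)^+,\exit(Y))^\simeq$. For the second, let $\varphi$ be as in Lemma \ref{functors}, and let $\lambda(x)$ be the stratum to which it sends the vertex $x$. A path from $x$ to $x'$ within a stratum gives $\lambda(x)\le\lambda(x')$, and its reverse gives equality. As strata are locally path connected, $\lambda$ is locally constant on them, and $\varphi$ is admissible. The converse is clear.
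\end{observation}

So our task is to prove that $\pi^\ast\colon\cA(X)\to\cA(Q)$ is an equivalence.

\begin{lemma}\label{small}
For each open cover $\cU$ of $X$, there is a homotopy $g\colon Q\times[0,1]\to Q$ such that $\pi g_u=\pi$ for all $u$, the map $g_1$ is the identity, and $g_0(Q)\subset\bigcup_{U\in\cU}Q(U)$.
\end{lemma}

\begin{proof}
Order the points of $\Delta^n$ lexicographically, comparing last coordinates first. This order is preserved by face inclusions, restricts to the usual order on the vertices $e_i$, and makes $\ell$ monotone. So a finite set $W\subset\Delta^n$ spans an affine stratified map $\Delta^{|W|-1}\to\Delta^n$. Write $\sigma_W$ for its composite with $\sigma\colon\Delta^n\to X$. A probability measure $\mu$ on $W$ gives a point $[\sigma_W,\mu]\in Q$. This point does not depend on the choice of $W\supset\supp\mu$, and we call it $\langle\sigma,\mu\rangle$. It lies over the image under $\sigma$ of the barycenter of $\mu$.

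The second barycentric subdivision of $Q$ is a simplicial complex. It therefore has a further subdivision in which every closed simplex lies in a member of $\pi^{-1}\cU$ \cite[Theorem 16.4]{Mu}. This induces affine triangulations $T_\sigma$ of the domains of the simplices $\sigma$, compatibly with faces. Let $\beta_\sigma(a)$ be the measure on the vertices of $T_\sigma$ given by the barycentric coordinates of $a$. Put
\[
g_u[\sigma,a]=\Bigl\langle\sigma,\ (1-u)\beta_\sigma(a)+u\sum_i a_i\delta_{e_i}\Bigr\rangle .
\]
This is continuous on each cell and compatible with faces. All these measures have barycenter $a$, and $\beta_\sigma(a)$ is supported on the vertices of one simplex of $T_\sigma$.
\end{proof}

\subsection{Lifting contractions}
The next lemma contains all that we need from the geometry of $X$. Its point is that the lifted deformation starts at a map which factors through $X$.

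\begin{lemma}\label{lift}
The space $X$ is a union of closed sets $D_0,D_1,\dots$, each of which has the following property. Let $D=D_n$, let $A\subset X$ be closed, and let $\epsilon\colon X\sm A\to(0,\infty)$ be continuous. Then there are an open set $N$ with $D\sm A\subset N\subset X\sm A$ and continuous maps
\[
h\colon N\times[0,2]\to X,\qquad \tilde h\colon\pi^{-1}(N)\times[0,2]\to Q,\qquad s\colon N\to Q
\]
such that:
\begin{enumerate}
\item[(a)] $\pi\tilde h_t=h_t\pi$, the map $\tilde h_2$ is the inclusion, and $\tilde h_0=s\pi$;
\item[(b)] $d(h_t(x),x)<\epsilon(x)$;
\item[(c)] $h_t(x)$ lies in the stratum of $x$ whenever $t>0$ or $x\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Local contractions.}
Let $x\in X$ lie in the stratum $p(x)$, and take a chart $V\times\sC(L)$ at $x$. Embed the ANR $V$ as a neighborhood retract in a normed space, and retract straight segments. This gives an open set $x\in V_x\subset V$ and paths $e(v,v',-)$ in $V$ from $v$ to $v'$, continuous in $v,v'\in V_x$ and constant when $v=v'$. Put $U_x=V_x\times\sC(L)$, with projection ${\sf pr}\colon U_x\to V_x$. Define
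\[
\Lambda\colon V_x\times U_x\times[0,1]\longrightarrow X,\qquad \Lambda\bigl(v,(v',c),t\bigr)=\bigl(e(v,v',t),\,t\cdot c\bigr).
\]
Then $\Lambda(v,y,0)=v$, $\Lambda(v,y,1)=y$, and $\Lambda(v,v,t)=v$. For $t>0$, the point $\Lambda(v,y,t)$ is in the stratum of $y$.

{\bf The sets $D_n$.}
As $X$ is metrizable, it has a base which is a union of discrete families $\mathcal B_n$. Keep only those $B$ for which there is a point $x_B\in B$ with $\overline B\subset U_{x_B}$, and choose such a point. The set $D_B=\overline B\cap X_{p(x_B)}$ is closed, since $p(x_B)$ is the least stratum met by $U_{x_B}$. So $D_n=\bigcup_{B\in\mathcal B_n}D_B$ is closed. Given $x$, take $B$ with $x\in B$ and $\overline B\subset U_x$. Then $x_B\in U_x$ and $x\in U_{x_B}$, which forces $p(x)=p(x_B)$. Thus $x\in D_B$, and the $D_n$ cover $X$.

Fix $n$. Choose pairwise disjoint open sets $U_B$ with $\overline B\subset U_B\subset U_{x_B}$, for $B\in\mathcal B_n$, and put $V_B=U_B\cap X_{p(x_B)}$. Choose a closed neighborhood $E$ of $D$ inside $\bigcup U_B$. Apply Lemma \ref{small} to the cover by the $U_B$ and $X\sm E$. The resulting $g_0$ carries $\pi^{-1}(E\cap U_B)$ into $Q(U_B)$. We now work in one $U_B$, and take the disjoint union over $B$ at the end.

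{\bf The map $s$.}
Let $\Omega$ be the set of $(v,y)\in V_B\times(U_B\sm A)$ such that $d(\Lambda(v,y,t),y)<\epsilon(y)$ for all $t$. It is open and contains the diagonal of the ANR $V_B\sm A$. By (R1), there are maps $\alpha\colon V_B\sm A\to R$ and $\kappa\colon R\to V_B\sm A$ with $(\kappa\alpha(v),v)\in\Omega$. An ordering of the vertices of $R$ lifts $\kappa$ to a map $\tilde\kappa\colon R\to Q(V_B)$. Put $s=\tilde\kappa\circ\alpha\circ{\sf pr}$. Let $N$ be the set of points $y\in U_B\sm A$ in the interior of $E$ at which $s$ is defined and $(\pi s(y),y)\in\Omega$. This is an open neighborhood of $D_B\sm A$.

{\bf The lift.}
Given stratified simplices $\rho\colon\Delta^i\to V_B$ and $\sigma\colon\Delta^j\to U_B$, define
\[
\rho\ast\sigma\colon\Delta^{i+j+1}\longrightarrow X,\qquad \bigl((1-t)a,\,tb\bigr)\longmapsto\Lambda\bigl(\rho(a),\sigma(b),t\bigr).
\]
By the properties of $\Lambda$, this is well defined and stratified. Its faces are the joins of faces of $\rho$ and $\sigma$, including $\rho$ and $\sigma$ themselves. Hence the formula
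\[
J\bigl([\rho,a],[\sigma,b],t\bigr)=\bigl[\rho\ast\sigma,\ ((1-t)a,tb)\bigr]
\]
defines a function $Q(V_B)\times Q(U_B)\times[0,1]\to Q$, continuous on products of finite subcomplexes. It satisfies $J(y,z,0)=y$, $J(y,z,1)=z$, and $\pi J(y,z,t)=\Lambda(\pi y,\pi z,t)$. Put
\[
h_t(x)=\Lambda\bigl(\pi s(x),x,\min(t,1)\bigr),\qquad
\tilde h_t(z)=\begin{cases}J\bigl(s\pi(z),g_0(z),t\bigr)&t\le1,\\ g_{t-1}(z)&t\ge1.\end{cases}
\]
The map $\tilde h$ is continuous, since its domain is compactly generated and compact subsets of $Q$ lie in finite subcomplexes. Properties (a), (b), and (c) hold by construction.
\end{proof}

\subsection{Full faithfulness}

\begin{theorem}\label{ff}
For all $X,Y\in\con$, the map (\ref{compare}) is a homotopy equivalence.
\end{theorem}

\begin{proof}
By Lemma \ref{fat} and Observation \ref{admissible}, it suffices to show that $\pi^\ast\colon\cA(X)\to\cA(Q)$ is a homotopy equivalence.

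Put $A_0=\emptyset$ and $A_{n+1}=A_n\cup D_n$. For each $n$, fix data $(N,h,\tilde h,s)$ from Lemma \ref{lift} for $D_n$, the closed set $A_n$, and the function $\epsilon(x)=2^{-n-1}d(x,A_n)$. Here $d(x,\emptyset)=1$. Fix also a continuous function $\theta\colon X\sm A_n\to[0,4]$ which has zero set $D_n\sm A_n$ and equals $4$ outside $N$. We omit $n$ from the notation for these data. When $Z=X$, we read $\tilde h$ as $h$ and $s$ as $\pi s$.

Say that $\varphi\colon Z\times\Delta^k_\flat\to Y$ \emph{descends over} $A\subset X$ if, for each $a\in A$ and $w\in\Delta^k_\flat$, the values $\varphi(z,w')$ have a limit as $\pi z\to a$ and $w'\to w$. Points with $\pi z=a$ are included here, so the limit is then the constant value of $\varphi(-,w)$ on $\pi^{-1}(a)$.

Let $\varphi_0$ be admissible. We construct admissible maps $\varphi_n$, descending over $A_n$, and homotopies $\Phi_n$ from $\varphi_n$ to $\varphi_{n+1}$.

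{\bf The inductive step.}
For $\pi z\in N$ and $t\in[0,2]$, put
\[
m(z,w,t)=t+\max_{0\le u\le t}d\Bigl(\varphi_n(\tilde h_uz,w),\ \varphi_n(\tilde h_0z,w)\Bigr).
\]
This function is continuous and at most $3$. It is strictly increasing in $t$ and vanishes at $t=0$. Therefore
\[
\tau(z,w)=\max\{t\in[0,2]\mid m(z,w,t)\le\theta(\pi z)\}
\]
is continuous. It vanishes exactly over $D_n\sm A_n$, and equals $2$ where $\theta\ge3$. For $u\in[0,1]$, define
\[
\Phi_n(z,w,u)=\begin{cases}\varphi_n\bigl(\tilde h_{2(1-u)+u\tau(z,w)}(z),\,w\bigr)&\pi z\in N,\\ \varphi_n(z,w)&\pi z\notin N,\end{cases}
\]
and let $\varphi_{n+1}=\Phi_n(-,-,1)$. By (c), the point $\Phi_n(z,w,u)$ lies in the same stratum as $\varphi_n(z,w)$. By (a) and (b),
\begin{equation}\label{step}
\Phi_n(z,w,u)=\varphi_n(z',w)\quad\text{for some $z'$ with }\ d(\pi z',\pi z)\le2^{-n-1}d(\pi z,A_n).
\end{equation}

The map $\Phi_n$ is continuous over $X\sm A_n$, because it agrees with $\varphi_n$ over the open set $\{\theta>3\}$. Since $\varphi_n$ descends over $A_n$, the estimate (\ref{step}) shows that $\Phi_n$ is also continuous at points over $A_n$. It shows as well that $\varphi_{n+1}$ descends over $A_n$, with the same limits.

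Now let $a\in D_n\sm A_n$. For $\pi z\in N$, the definition of $\tau$ gives
\[
d\Bigl(\varphi_{n+1}(z,w'),\ \varphi_n\bigl(s(\pi z),w'\bigr)\Bigr)\le\theta(\pi z).
\]
So $\varphi_{n+1}(z,w')\to\varphi_n(s(a),w)$ as $\pi z\to a$ and $w'\to w$. Thus $\varphi_{n+1}$ descends over $A_{n+1}$.

{\bf The limit.}
For $x\in A_n$ and $z\in\pi^{-1}(x)$, put $f(x,w)=\varphi_n(z,w)$. This is independent of $n$ and $z$. Define $\Phi\colon Z\times\Delta^k_\flat\times[0,\infty]\to Y$ by
\[
\Phi(z,w,n+u)=\Phi_n(z,w,u),\qquad \Phi(z,w,\infty)=f(\pi z,w).
\]
Let $a\in A_n$. For $j\ge n$ we have $a\in A_j$, so the $j$-th instance of (\ref{step}) multiplies the distance to $a$ by at most $1+2^{-j-1}$. The product of these factors is less than $3$. Hence, for all $u\in[n,\infty]$,
\[
\Phi(z,w,u)=\varphi_n(z',w)\quad\text{for some $z'$ with }\ d(\pi z',a)\le3\,d(\pi z,a).
\]
As $\varphi_n$ descends over $A_n$, it follows that $\Phi(z,w',u)\to f(a,w)$ as $\pi z\to a$ and $w'\to w$, uniformly in $u\in[n,\infty]$. Since the $A_n$ cover $X$ and $\pi$ is surjective, both $f$ and $\Phi$ are continuous. They preserve the strata prescribed by $\varphi_0$.

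{\bf Conclusion.}
The value of $\Phi$ at the parameter $w$ depends only on $\varphi_0(-,w)$. So for $Z=Q$, the assignment $\varphi_0\mapsto f$ is a simplicial map $\Psi\colon\cA(Q)\to\cA(X)$, and $\Phi$ is a homotopy from the identity to $\pi^\ast\Psi$. Because $\pi\tilde h=h\pi$, the construction for $Z=Q$ applied to $\pi^\ast\varphi$ is the pullback of the construction for $Z=X$ applied to $\varphi$. The latter is therefore a homotopy from the identity of $\cA(X)$ to $\Psi\pi^\ast$.
\end{proof}

\section{Realization}
We now realize each layered $\infty$-category by an object of $\con$. Charts will come from principal bundles, so we need topological groups. The first subsection makes these metrizable.

\subsection{Metrizing realizations}
Let $S$ be a simplicial set, with characteristic maps $\chi_s\colon\Delta^n\to|S|$. Call a bounded pseudometric on $|S|$ \emph{even} if, for each $n$, the family $(\chi_s)_{s\in S_n}$ is equicontinuous for it. Even pseudometrics are continuous, and they pull back along simplicial maps. We identify $|S\times S'|$ with $|S|\times|S'|$ as a set.

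\begin{lemma}\label{product}
Let $d$ be an even pseudometric on $|S\times S'|$. There are countable families of even pseudometrics on $|S|$ and on $|S'|$ such that $d$ is continuous for the product of the topologies they generate.
\end{lemma}

\begin{proof}
Put $d_m(x,y)=\sup_{x'}d((x,x'),(y,x'))$, where $x'$ runs over the $m$-skeleton of $|S'|$. These pseudometrics increase with $m$. They are even, since $\Delta^n\times\Delta^m$ is a finite union of simplices.

Fix $k$. Define the \emph{level} of a point to be the least $m\ge k$ such that it lies in the $m$-skeleton. Give a step from $x$ to $y$ the cost $d_m(x,y)$, where $m$ is the larger of their levels. Let $\rho_k(x,y)$ be the infimum of the total costs of finite chains of steps from $x$ to $y$. On the $n$-skeleton $\rho_k\le d_{\max(k,n)}$, so $\rho_k$ is an even pseudometric. Define $\rho_k'$ on $|S'|$ in the same way. It suffices to prove that
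\[
d\bigl((x,x'),(y,y')\bigr)\le\rho_k(x,y)+\rho'_k(x',y')
\]
whenever $x$ and $x'$ lie in the $k$-skeleta.

Take chains from $x$ to $y$ and from $x'$ to $y'$. An interior term whose level is at least that of both its neighbors can be deleted without increasing the cost. Each chain starts at the least level, so after such deletions its levels are nondecreasing. Now perform the steps of both chains in a single sequence, ordered by the levels of their endpoints. During a step which ends at level $m$, the other coordinate lies in the $m$-skeleton. So the $d$-length of that step is at most its cost.
\end{proof}

\begin{prop}\label{metrize}
Let $S$ be a simplicial set with finitely many operations $S\times S\to S$. There is a metrizable topology on $|S|$, coarser than the CW topology, with the following properties.
\begin{enumerate}
\item The operations are continuous, and the components of $|S|$ are open.
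\item It is locally contractible and countable-dimensional.
\item The identity map from the CW topology is a weak equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Initial pseudometrics.}
For each $n$, map the $n$-skeleton to the $\ell^1$-sum of copies of $\RR^{n+1}$ indexed by the nondegenerate $n$-simplices. On the cell $s$ use the map $a\mapsto(\prod_ja_j)\,a$ into the summand $s$, and on the $(n-1)$-skeleton use zero. Extend over the higher cells by coning to $0$. By induction on dimension, the norm pulls back to an even pseudometric. These pseudometrics separate points, and the $n$-th one induces the topology of a sum on the union of the open $n$-cells. Add the discrete pseudometric on $\pi_0S$, and call the resulting countable family $\cF_0$.

{\bf A retraction.}
Let $R=(R_1,R_2,R_3)$ be the usual retraction of $|S\times S|\times[0,1]$ onto
\[
\bigl(|S\times S|\times\{0\}\bigr)\ \cup\ \bigl(\text{diagonal}\times[0,1]\bigr).
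\]
It is built over skeleta. On each $n$-cell outside the diagonal, one applies a fixed retraction of $\Delta^n\times[0,1]$ onto its bottom and sides, followed by the map already built. By induction on $n$, even pseudometrics on $|S\times S\times\Delta[1]|$ pull back along $R$ to even pseudometrics.

{\bf The topology.}
Given $\cF_j$, pull its members back along the operations and along $R_1$ and $R_2$. Pull back the metric of $[0,1]$ along $R_3$. Apply Lemma \ref{product} to each of these countably many even pseudometrics, twice when there are three factors. Add the resulting pseudometrics on $|S|$ to $\cF_j$ to obtain $\cF_{j+1}$. Let $M$ be $|S|$ with the topology generated by $\bigcup_j\cF_j$. Then $M$ is metrizable and countable-dimensional, it satisfies (1), and $R$ is continuous on $M\times M\times[0,1]$.

The set $\Omega=\{(x,y)\mid R_3(x,y,1)>0\}$ is an open neighborhood of the diagonal in $M\times M$, and on it $R_1(x,y,1)=R_2(x,y,1)$. Let $e(x,y,-)$ be the path $R_1(x,y,-)$ followed by the reverse of $R_2(x,y,-)$. It runs from $x$ to $y$, is constant when $x=y$, and is continuous in $(x,y)\in\Omega$. So $M$ is locally contractible.

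{\bf Homotopy type.}
We follow Milnor's treatment of equiconnected spaces \cite{Mi2}. Note that $e$ is also continuous on compact sets for the CW topology. Let $f$ be a map from a disk to $M$ whose restriction to the boundary is continuous for the CW topology. Triangulate the disk and order the vertices. Define $f'$ to equal $f$ on vertices, and inductively on a simplex with first vertex $v$ by
\[
f'\bigl((1-t)v+tb\bigr)=e\bigl(f(v),f'(b),t\bigr),
\]
where $b$ lies in the opposite face. For fine triangulations, $f'$ is defined and is as close to $f$ as we wish. It is continuous for the CW topology. Then $e(f,f',-)$ is a homotopy from $f$ to $f'$ which is continuous for the CW topology on the boundary. This proves (3).
\end{proof}

\subsection{Strict models}
Fix a layered $\infty$-category $\cC$. Its equivalence classes of objects form a poset $P$, in which $p\le q$ means that there is a morphism $p\to q$. The functor $\cC\to P$ is conservative.

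\begin{lemma}\label{strict}
The $\infty$-category $\cC$ is presented by a topological category $G$ with object set $P$, such that each $G_p:=G(p,p)$ is a topological group and each $G(p,q)$ is metrizable, locally contractible, and countable-dimensional.
\end{lemma}

\begin{proof}
Present $\cC$ by a simplicial category ${\sf B}$ with object set $P$, and let ${\sf V}\subset{\sf B}$ consist of the endomorphisms. Let $F_\ast$ denote the standard free resolution. Every morphism of ${\sf V}$ is invertible in $\pi_0{\sf B}$. By \cite[\S6]{DK}, the map from ${\sf diag}\,F_\ast{\sf B}$ to the simplicial localization
\[
{\sf L}={\sf diag}\,F_\ast{\sf B}[(F_\ast{\sf V})^{-1}]
\]
is therefore a weak equivalence, so ${\sf L}$ presents $\cC$. Morphisms only go upward in $P$. Hence an endomorphism of $p$ in ${\sf L}$ is a word in elements of $F_\ast{\sf V}$ and their inverses, and ${\sf L}(p,p)$ is a simplicial group.

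Apply Proposition \ref{metrize} to $S=\coprod_{p,q}{\sf L}(p,q)$. The operations are composition and inversion, extended by a projection over the components where they are undefined. Take $G(p,q)=|{\sf L}(p,q)|$ with the resulting topology.
\end{proof}

For each $p$, choose a principal $G_p$-bundle $E_p\to B_p$ with $E_p$ weakly contractible and $B_p$ a simplicial complex with the metric topology. To obtain one, pull back Milnor's universal bundle \cite{Mi1} along a weak equivalence, using (R2).

Form a category internal to topological spaces as follows. Its space of objects is $\coprod_pB_p$. Its space of morphisms from $B_p$ to $B_q$ is the quotient of $E_q\times G(p,q)\times E_p$ by the relation $[e'g',g,eh]=[e',g'gh^{-1},e]$, for $g'\in G_q$ and $h\in G_p$. Composition is
\[
[e'',g',e']\circ[e',g,e]=[e'',g'g,e].
\]
For $\sigma=(p_0\le\dots\le p_n)$, let $W_\sigma$ be the space of composable strings of morphisms lying over $\sigma$. It is a fiber bundle over $\prod_i B_{p_i}$ with fiber $\prod_i G(p_{i-1},p_i)$. In particular it is metrizable, locally contractible, and countable-dimensional.

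\begin{lemma}\label{segal}
There are equivalences $W_\sigma\simeq\Map_{/P}(\sigma,\cC)$, natural in $\sigma$.
\end{lemma}

\begin{proof}
The source and target maps are fibrations, so the nerve $[n]\mapsto\coprod_\sigma W_\sigma$ is a Segal space. Its invertible morphisms are $\coprod_pW_{(p,p)}$. The source map $W_{(p,p)}\to B_p$ is a bundle with weakly contractible fiber $E_p$, so this Segal space is complete. Points $e_p\in E_p$ define a functor $g\mapsto[e_q,g,e_p]$ from $G$, which is fully faithful and essentially surjective. So the nerve is the complete Segal space of $\cC$ \cite{Re,JT}, compatibly with the maps to $P$.
\end{proof}

\subsection{The conical realization}
From now on, a \emph{chain} is a nonempty finite totally ordered subset of $P$. Let $X$ be the set of pairs $(t,w)$, where $t$ is a probability measure on $P$ whose support is a chain $\sigma$, and $w\in W_\sigma$. For a subchain $\tau\subset\sigma$, composition gives a restriction $w|_\tau\in W_\tau$.

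Give $X$ the coarsest topology for which $t\colon X\to\ell^1(P)$ is continuous and each $w|_\tau$ is continuous on the open set $X^\tau=\{\tau\subset\supp t\}$. Stratify $X$ by $(t,w)\mapsto\max\supp t$. This map is continuous, since $X_{\ge p}=\bigcup_{q\ge p}\{t_q>0\}$.

\begin{lemma}\label{incon}
The stratified space $X$ belongs to $\con$.
\end{lemma}

\begin{proof}
{\bf Metrizable.}
Embed each $W_\tau$ in the unit sphere of a normed space. For each $n$, map $X$ to the $\ell^1$-sum of these normed spaces over the $n$-element chains, with $\tau$-coordinate $(\prod_{p\in\tau}t_p)\,w|_\tau$. This map is continuous at a point with support $\sigma$, because the coordinates with $\tau\not\subset\sigma$ have total norm at most $\sum_{p\notin\sigma}t_p$. Together with $t$, these countably many maps embed $X$ in a metrizable space.

{\bf Conical.}
Let $x\in X_p$, and let $o\in B_p$ be its object over $p$. Choose a section $e$ of $E_p$ on an open neighborhood $O$ of $o$. It gives isomorphisms $[e(b),1,e(o)]\colon o\to b$, continuous in $b\in O$. Put
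\[
U=\{t_p>0,\ w|_p\in O\},\qquad V=U\cap X_p,
\]
\[
L=\{(t,w)\in U\mid \min\supp t=p,\ t_p=\tfrac12,\ w|_p=o\}.
\]
Given $(t,w)\in U$, let $r=\sum_{q>p}t_q\in[0,1)$, and cut the string $w$ at $p$. The lower part, with weights $t_{\le p}/(1-r)$, is a point of $V$. If $r>0$, precompose the upper part with the isomorphism $o\to w|_p$, and give it the weights $\frac12\delta_p+t_{>p}/2r$. The result is a point of $L$. This defines a stratum-preserving bijection $U\to V\times\sC(L)$.

This bijection is continuous, since at $r=0$ only the coordinates $V$ and $r$ need to be checked. For its inverse, the measure $t$ is continuous at $r=0$ because $t_{>p}$ has norm $r$. The restriction $w|_\tau$ depends only on the coordinate $V$ when $\tau\subset P_{\le p}$. Otherwise it is defined only where $r>0$, and there it is obtained by composition. So $U$ is a chart.

{\bf Strata.}
The points with support exactly $\sigma$ form the product of an open simplex with $W_\sigma$. For fixed $n$, the points whose support has $n$ elements form the topological sum of these products. So $X_p$ is countable-dimensional. If $\max\sigma=p$, scale the weights outside $\sigma$ down to zero and renormalize. This deformation retracts the open set $X^\sigma\cap X_p$ onto the locally contractible subspace with support $\sigma$, fixing that subspace pointwise. So $X_p$ is locally contractible, and it is an ANR by (R4).
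\end{proof}

\begin{prop}\label{realize}
There is an equivalence $\cC\simeq\exit(X)$.
\end{prop}

\begin{proof}
We use the following theorem (\cite[Theorem 2.7.4]{BGH}, \cite[Theorem 1.1.7]{Hai}). The assignment $\cD\mapsto\bigl(\sigma\mapsto\Map_{/P}(\sigma,\cD)\bigr)$ is a fully faithful functor from $\infty$-categories conservative over $P$ to presheaves on the poset of chains. Equivalences are detected on chains with at most two elements.

By Lemma \ref{functors}, $\Map_{/P}(\sigma,\exit(X))$ is the space $H_\sigma$ of stratified simplices in $X$ lying over $\sigma$. Sending $w$ to the simplex $t\mapsto(t,w|_{\supp t})$ gives maps $W_\sigma\to H_\sigma$, natural in $\sigma$. With Lemma \ref{segal}, they determine a functor $\cC\to\exit(X)$ over $P$.

For $\sigma=\{p\}$, the map $B_p\to X_p$ is the inclusion of a deformation retract, as in the last proof. For $\sigma=\{p<q\}$, the maps $W_\sigma\to B_p$ and $H_\sigma\to X_p$ give Kan fibrations of singular complexes, so we compare fibers. Let $o\in B_p$, and use the chart above at $(\delta_p,o)$. The fiber of $W_\sigma$ over $o$ is the subspace of $L_q$ with support $\{p,q\}$. It is a deformation retract of $L_q$, by transferring the other weights above $p$ to $q$. The first half of the exit-path attached to one of its points is the radial path. So the map of fibers is a weak equivalence by Lemma \ref{links}.
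\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Exit-path $\infty$-categories are layered. The functor is fully faithful by Theorem \ref{ff}. Every layered $\infty$-category is in its essential image by Lemma \ref{incon} and Proposition \ref{realize}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
Part (1) follows from Theorem \ref{A} and Remark \ref{extended}.

For (2), let $X$ belong to such a class, and let $U\subset X$ be open. By Theorem \ref{A}, there is $X'\in\con$ with $\exit(X')\simeq\exit(U)$. Full faithfulness gives a stratified homotopy equivalence $U\simeq X'$. Stratified maps and homotopies restrict to continuous ones on the topological sums of the strata. So $\coprod_pU_p$ is homotopy equivalent to an ANR, and each $U_p$ has the homotopy type of a CW complex. Every open subset of $X_p$ is of the form $U_p$. By (R3), $X_p$ is an ANR.
\end{proof}

\section{Striation sheaves}
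In this section $\sS$ is either $\con$ or $\strat$, and presheaves take values in small spaces. A \emph{link} is any object of $\sS$ in the first case, and a compact object in the second. The closed cone on a link is a link.

\subsection{The axioms}

\begin{definition}\label{def.stri}
A presheaf $\cF$ on $\sS$ is a \emph{striation sheaf} if it has the following properties.
\begin{enumerate}
\item {\bf Sheaf:} Its restriction to the open subsets of each object is a sheaf.
\item {\bf Constructible:} Each map $\cF(X)\to\cF(X\times\RR)$ is an equivalence.
\item {\bf Cone-local:} For each link $L$, it sends the left square below to a pullback.
\item {\bf Consecutive:} For each link $L$, it sends the right square below to a pullback.
\[
\xymatrix{
L\times\{0\}\ar[r]\ar[d]&L\times\Delta^1\ar[d]&&\oC(\emptyset)\ar[r]\ar[d]&\oC(L)\ar[d]\\
\ast\ar[r]&\oC(L)&&\oC^2(\emptyset)\ar[r]&\oC^2(L)}
\]
In the right square, each vertical map includes the base of a cone.
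\item {\bf Univalent:} The following map is an equivalence:
\[
\cF(\ast)\longrightarrow\cF(\Delta^3)\underset{\cF(\Delta^{\{0<2\}}\amalg\Delta^{\{1<3\}})}\times\cF(\ast\amalg\ast).
\]
\item {\bf Continuous}, for $\sS=\con$ only: For each $X\to P$, the map $\cF(X)\to\lim_S\cF(X_S)$ is an equivalence, where $S$ runs over the finite subsets of $P$.
\end{enumerate}
\end{definition}

A constructible presheaf inverts all stratified homotopy equivalences, since a homotopy extends to one parametrized by $\RR$. For such presheaves, open and closed cones are interchangeable.

\begin{prop}\label{representable}
For each $\infty$-category $\cC$, the presheaf $\cF_\cC=\Map(\exit(-),\cC)$ is a striation sheaf.
\end{prop}

\begin{proof}
Condition (1) is Lurie's Seifert--van Kampen theorem, which says that $\exit(X)$ is the colimit of the $\exit(U)$ over any covering sieve of open subsets \cite[A.7.1]{HA}. Condition (2) holds because $\exit$ preserves products and $\exit(\RR)$ is contractible.

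Put $\cD=\exit(L)$. By Corollary \ref{cones}, the two squares become
\[
\xymatrix{
\cD\times\{0\}\ar[r]\ar[d]&\cD\times[1]\ar[d]&&[0]\ar[r]\ar[d]&\cD^{\tl}\ar[d]\\
[0]\ar[r]&\cD^{\tl}&&[1]\ar[r]&(\cD^{\tl})^{\tl}.}
\]
These are pushouts in $\Cat$, by \cite[4.2.1.2]{HTT} and \cite[2.1.2.3]{HTT} respectively. This gives (3) and (4). Condition (5) is the completeness of the Segal space of $\cC$. Condition (6) holds because $\exit(X)$ is the filtered union of the $\exit(X_S)$.
\end{proof}

\subsection{Characterization}

\begin{lemma}\label{local}
Let $\eta\colon\cF\to\cG$ be a map of constructible sheaves on $\sS$, and let $n\ge-1$. Suppose that $\eta$ is an equivalence on $\oC(L)$ for each link $L$ of depth less than $n$. Then $\eta$ is an equivalence on each object of depth at most $n$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=-1$ being that of the empty space. By \v{C}ech descent, it suffices to treat an open subset $U$ of a chart $V\times\sC(L)$ of depth at most $n$. For $\sS=\strat$, we take $V$ to be open in a Euclidean half-space and $L$ to be a link.

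Let $V'$ be the intersection of $U$ with $V\times\{\ast\}$. A partition of unity gives a continuous function $\epsilon\colon V'\to(0,1)$ such that
\[
N=\{(v,c)\in V'\times\sC(L)\mid r(c)<\epsilon(v)\}
\]
is contained in $U$. Then $U$ is covered by $N$ and $U\sm V'$. Both $U\sm V'$ and $N\sm V'$ have depth less than $n$. By induction, it remains to treat $N\cong V'\times\sC(L)$.

For $\sS=\con$, the space $L$ need not itself be conically stratified. But it is a retract of the open subset $L'=V\times(0,1)\times L$ of the chart, which is a link of the same depth. So $N$ is a retract of $V'\times\sC(L')$. Thus in both cases we may assume that $L$ is a link.

If $\sS=\strat$, cover $V'$ by convex open sets. If $\sS=\con$, use (R2) to replace $V'$ by a metric simplicial complex, and cover it by open stars. In both cases the nonempty finite intersections $O$ are contractible. So \v{C}ech descent reduces us to the spaces $O\times\sC(L)$, which are stratified homotopy equivalent to $\oC(L)$.
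\end{proof}

\begin{lemma}\label{rigid}
A map $\eta\colon\cF\to\cG$ of striation sheaves which is an equivalence on $\ast$ and on $\Delta^1$ is an equivalence.
\end{lemma}

\begin{proof}
We show by induction on $n$ that $\eta$ is an equivalence on objects of depth at most $n$. By Lemma \ref{local}, it suffices to treat $\oC(L)$ for a link $L$ of depth at most $n-1$.

For $x\in\cF(\ast)$, let $\cF_x(Z)$ be the fiber of $\cF(Z\times\Delta^1)\to\cF(Z\times\{0\})$ over the pullback of $x$. Then $\cF_x$ is a constructible sheaf on $\sS$, and $\eta$ induces a map $\eta_x\colon\cF_x\to\cG_{\eta x}$. When $Z$ is a link, cone-locality identifies $\cF_x(Z)$ with the fiber of $\cF(\oC(Z))\to\cF(\ast)$ over $x$, and likewise for $\cG$. It therefore suffices to show that each $\eta_x$ is an equivalence on $L$.

Let $K$ be a link of depth less than $n-1$. By consecutivity,
\[
\cF(\oC^2(K))\simeq\cF(\Delta^1)\underset{\cF(\ast)}\times\cF(\oC(K)),
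\]
and likewise for $\cG$. As $\oC(K)$ has depth at most $n-1$, the inductive hypothesis shows that $\eta$ is an equivalence on $\oC^2(K)$. Passing to fibers, $\eta_x$ is an equivalence on $\oC(K)$. Lemma \ref{local}, applied to $\eta_x$, now shows that $\eta_x$ is an equivalence on $L$. This completes the induction.

For $\sS=\strat$, every object is covered by open sets of finite depth, and we conclude by \v{C}ech descent. For $\sS=\con$, we conclude by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\st\colon\mathbf\Delta\to\sS$ be the cosimplicial object $[n]\mapsto\Delta^n$. Restriction $\st^\ast$ of presheaves has a right adjoint $\st_\ast$, given by right Kan extension. Identify $\Cat$ with complete Segal spaces \cite{Re,JT}.

A simplicial set is the colimit of its simplices in $\Cat$. Hence
\[
(\st_\ast\cC)(X)=\lim_{\Delta^n\to X}\Map([n],\cC)\simeq\Map(\exit(X),\cC).
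\]
So $\st_\ast\cC\simeq\cF_\cC$, which is a striation sheaf by Proposition \ref{representable}. The counit $\st^\ast\st_\ast\cC\to\cC$ is an equivalence, because $\exit(\Delta^n)\simeq[n]$.

Conversely, let $\cF$ be a striation sheaf. Consecutivity for simplices is the Segal condition on $\st^\ast\cF$, and univalence is completeness. The unit $\cF\to\st_\ast\st^\ast\cF$ is thus a map of striation sheaves. It is an equivalence on simplices by the triangle identity, so it is an equivalence by Lemma \ref{rigid}.
\end{proof}

\subsection{Two examples}
Let $R$ be a poset. Using charts, $\cF_R(X)$ is the set of continuous maps $X\to R$ which are locally constant on strata. Both examples are subsheaves of such a sheaf.

\begin{prop}\label{ex1}
On conically smooth stratified spaces, and also on $\strat$, there is a sheaf of sets which is constructible, cone-local, univalent, and consecutive for simplices, but which is not equivalent to any $\cF_\cC$.
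\end{prop}

\begin{proof}
Let $R=\{0,1,a,b\}$, with $0<1<a$ and $1<b$, and with $a$ and $b$ incomparable. For $f\in\cF_R(X)$, put
\[
T_f=f^{-1}(1)\cap\overline{f^{-1}(a)}\cap\overline{f^{-1}(b)} .
\]
Let $\cF(X)$ consist of those $f$ for which $\overline{T_f}$ does not meet $f^{-1}(0)$. This condition is local. It is preserved by pullback along any map $g$, since $g(T_{fg})\subset T_f$. So $\cF$ is a subsheaf of $\cF_R$. It is constructible, because $\cF_R$ is and $X\times\RR\to X$ has a section.

For cone-locality, let $L$ be compact and nonempty, and let $c\colon L\times\Delta^1\to\oC(L)$ be the collapse map. Since $\cF_R$ is cone-local, we need only show that $f\notin\cF(\oC(L))$ implies $fc\notin\cF(L\times\Delta^1)$. Suppose that $x\in\overline{T_f}$ and $f(x)=0$. The cone point lies in the closure of the ray through $x$, so $f(\ast)=0$. As $c$ is a homeomorphism away from the cone point, $T_f=c(T_{fc})$. As $c$ is closed, $x$ is the image of a point of $\overline{T_{fc}}$. At that point $fc$ takes the value $0$, as required.

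A map $f\in\cF_R(\Delta^n)$ factors through a monotone map $[n]\to R$. It therefore omits $a$ or $b$, and $T_f$ is empty. So $\cF$ restricts on simplices to the nerve of $R$. In particular it is univalent and consecutive for simplices.

If $\cF\simeq\cF_\cC$, then restricting to simplices gives $\cC\simeq R$. Stratify $\RR^2$ by the origin, the four half-axes, and the four quadrants. Let $f$ take the value $0$ on $\{y\le0\}$, the value $1$ on the positive $y$-axis, and the values $a$ and $b$ on the two upper quadrants. The origin lies in $\overline{T_f}$. So $\cF(\RR^2)$ is a proper subset of the finite set $\cF_R(\RR^2)$, a contradiction.
\end{proof}

\begin{prop}\label{ex2}
On $\con$, conditions (1)--(5) of Definition \ref{def.stri} do not imply condition (6).
\end{prop}

\begin{proof}
Let $\cF(X)\subset\cF_\NN(X)$ consist of the functors $\exit(X)\to\NN$ which are bounded along every sequence $x_0\to x_1\to\cdots$ of morphisms. This is a constructible subpresheaf.

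To see that it is a sheaf, take such a sequence and an open set $U$ containing $y_0=x_0$. Suppose that $y_n\in U$ is equivalent to $x_n$. Then there is an exit-path from $y_n$ to $x_{n+1}$, and a short initial segment of it lies in $U$ and ends at a point $y_{n+1}$ equivalent to $x_{n+1}$. So every value of a functor on the given sequence is attained on one sequence in $\exit(U)$, and the condition is local.

By Corollary \ref{cones}, a functor on $\exit(\oC(L))$ belongs to $\cF$ exactly when its restriction to $\exit(L)$ does. This gives conditions (3) and (4). On objects of finite depth $\cF=\cF_\NN$, which gives (5). Finally, Theorem \ref{A} provides $X\in\con$ with an equivalence $\exit(X)\simeq\NN$. This equivalence does not belong to $\cF(X)$, although its restriction to each finite union of strata belongs to $\cF$.
\end{proof}

\end{document}
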